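\documentclass[leqno, 10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Res}{\op{Res}}
\newcommand{\ind}{\op{ind}}
\newcommand{\ch}{\op{ch}}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\Td}{\op{Td}}
\newcommand{\supp}{\op{supp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
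\newcommand{\pdoz}{\Psi^{\Z}}
\newcommand{\psido}{$\Psi$DO}
\newcommand{\psidos}{$\Psi$DOs}
\newcommand{\Hev}{H^{\mathrm{ev}}}

\begin{document}
\title[Integrality of the noncommutative residue]{Pseudodifferential projections and\\ integrality of the noncommutative residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Wodzicki, the noncommutative residue vanishes on pseudodifferential projections of order zero. We determine its values on projections of arbitrary order. On every closed manifold $M$ these values form exactly the group $(2\pi i)^{-1}\Z$, and each of them is attained in order at most one. More precisely, we attach to every projection a cohomology class of $S^{*}M\times S^{1}$, we prove that this is the Chern character of a virtual vector bundle, and we identify $2\pi i$ times the residue with the index of the corresponding elliptic symbol.
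\end{abstract}

\maketitle

\section*{Introduction}
The subject of this paper is the noncommutative residue of Wodzicki~(\cite{Wo1}, \cite{Wo2}) and Guillemin~\cite{Gu1} on the algebra $\pdoz(M,\cE)$ of classical pseudodifferential operators (\psidos) of integer order on a closed manifold. When $M$ is connected and has dimension~$\geq 2$, the residue spans the space of traces of this algebra, so an operator is a sum of commutators precisely when its residue is zero. This is due to Wodzicki (see also~\cite{Gu2}), and Ponge~\cite{Po1} derived it from elementary properties of Schwartz kernels. The higher analogue, namely the computation of the Hochschild homology of the algebra of complete symbols, is due to Wodzicki~\cite{Wo3} and Brylinski-Getzler~\cite{BG}.

Once the traces of an algebra are known, the next question is which values they take on projections. For projections of order zero the answer is another theorem of Wodzicki~\cite{Wo1}: the residue vanishes. This is equivalent to the regularity at the origin of the eta function of a selfadjoint elliptic \psido, proved by Atiyah-Patodi-Singer~\cite{APS} and Gilkey~\cite{Gi} (see~\cite{BL} for the equivalence). In the context of the Heisenberg calculus, Ponge~\cite{Po2} described the two outcomes that one may hope for in such a problem: either the residue vanishes on $K$-theory, or it is a nontrivial invariant given by a topological formula.

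The restriction on the order in Wodzicki's theorem is easy to overlook, since it is automatic for projections that are bounded on $L^{2}$. However, the algebra on which the residue is the unique trace contains many projections of positive order. We show that for this algebra the second outcome occurs. For every projection $\Pi\in\pdoz(M,\cE)$ we have
\begin{equation*}
  2\pi i\Res\Pi=\int_{S^{*}M\times S^{1}}\ch(\Pi)\wedge\Td(T_{\C}M)\in\Z ,
\end{equation*}
and every integer is obtained (Theorems~\ref{thm:values} and~\ref{thm:index}). The circle factor is the argument of the radial variable $|\xi|$, regarded as a complex number. A projection of order zero has a Chern character which is pulled back from $S^{*}M$, and so its integral is zero. In general the integral is the index of an elliptic operator on $M$. Moreover, the integrality holds for the whole class $\ch(\Pi)$, so it governs the values on projections of all the higher residue cocycles. We are not aware of any earlier result on the residues of projections of positive order.

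The examples are easy to write down. They are obtained by gluing two free modules over the cosphere bundle by means of an operator of order $1$ on a subbundle and of order $0$ on its complement.

The integrality is harder, because a projection of positive order has no usable principal symbol. Its leading term is nilpotent, possibly of varying rank, and the correction terms in the composition formula may have positive order too. Thus no truncation of its symbol need be close to an idempotent matrix. We get around this by Taylor expanding symbols at each point of $S^{*}M$. This turns a projection into a family of idempotents with entries in Laurent series over a Weyl algebra. We then remove the Laurent series and the Weyl algebra by using algebraic $K$-theory, which requires no estimates. What is left is a class in the $K$-theory of $S^{*}M\times S^{1}$. Finally, a dimension count in cyclic homology reduces the formula for the residue to the explicit examples and to projections of order zero. In particular, Wodzicki's vanishing theorem is used in the proof and is not reproved.

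Several of the ideas come from elsewhere. The gluing is Milnor's patching construction. The examples are modeled on the classes in Bass's group $K_{-1}$ of a ring of functions (see~\cite{Ba}, \cite{CT3}), whose relation with projective modules over Laurent series was emphasized by Drinfeld~\cite{Dr}. The use of Taylor expansions goes back to Fedosov's approach to the index theorem~\cite{Fe}, and the homotopical triviality of the Weyl algebra was studied by Cuntz~\cite{Cu}. For symbols of order~$\leq 0$, Perrot~\cite{Pe} identified the residue cocycle that computes the index with the Todd class.

The contents of the sections are as follows. Section~\ref{sec:symbols} fixes our conventions on complete symbols. Section~\ref{sec:statements} records the known results that we use and states the main theorems. In Section~\ref{sec:examples}, we construct projections with nonzero residues. Section~\ref{sec:Laurent} contains the $K$-theoretic part of the argument, and Section~\ref{sec:Taylor} links it to \psidos. The main theorems are proved in Section~\ref{sec:proof}.

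\begin{notation}
We fix a closed Riemannian manifold $M$ of dimension $n\geq 1$ and we set $X=S^{*}M$ and $Y=X\times S^{1}$. The coordinate on $S^{1}\subset\C$ is denoted by $\tau$. Cohomology has complex coefficients. A projection is an idempotent, not necessarily selfadjoint.
\end{notation}

\section{Pseudodifferential operators and their symbols}\label{sec:symbols}
Let $\cS^{m}=\Psi^{m}(M)/\Psi^{-\infty}(M)$ be the space of scalar complete symbols of order $m$, and set $\cS=\bigcup_{m\in\Z}\cS^{m}$. A vector bundle $\cE$ is a direct summand of a trivial bundle, so $\pdoz(M,\cE)$ is a corner of a matrix algebra over $\pdoz(M)$. Therefore, it is enough to consider matrices of scalar operators.

The composition of complete symbols is microlocal, so $\cS$ is the algebra of global sections of a sheaf of algebras on $X$. We denote by $\cS(V)$ the sections over an open set $V\subset X$. The same applies to symbols of complex order. We shall use the following standard facts.\smallskip

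- Any $f\in C^{\infty}(X)$ is the principal symbol of an element of $\cS^{0}$ which equals $0$ (resp.~$1$) on every open set where $f$ equals $0$ (resp.~$1$).\smallskip

- The algebra $M_{r}(\cS^{0}(V))$ is complete for the filtration by order. Hence the elements of $1+M_{r}(\cS^{-1}(V))$ are invertible, and any idempotent in $M_{r}(C^{\infty}(V))$ is the principal symbol of an idempotent in $M_{r}(\cS^{0}(V))$. In addition, the elements of $M_{r}(\cS^{0}(V))$ have exponentials.\smallskip

The noncommutative residue of $a\in M_{r}(\cS)$ is the integral of the density
\begin{equation}
  (2\pi)^{-n}\Big(\int_{|\xi|=1}\op{tr}a_{-n}(x,\xi)\,d^{n-1}\xi\Big)dx ,
\end{equation}
where $a_{-n}$ is the component of degree $-n$ in local coordinates. It is also defined for compactly supported sections over an open set $V$. If $a$ and $b$ are sections over $V$ whose complex orders add up to an integer, then
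\begin{equation}\label{eq:trace}
  \Res[a,b]=0\qquad\text{whenever $a$ or $b$ has compact support in $V$.}
\end{equation}
Indeed, the other section can be cut off, and then this is the usual trace property.

Set $\Lambda=(1+\Delta)^{1/2}$. The formula $\delta(a)=[\log\Lambda,a]$ defines a derivation of the sheaf $\cS$. Given $u\in GL_{r}(C^{\infty}(X))$, we let $\ind u$ be the index of a \psido\ of order zero with principal symbol $u$. If $U\in M_{r}(\cS^{0})$ has principal symbol $u$, then we have the residue formula for the index (see~\cite{Ra}, \cite{MN}, \cite{Pe}),
\begin{equation}\label{eq:Radul}
  \ind u=-\Res\big(U^{-1}\delta(U)\big).
\end{equation}

Finally, there is no difference for our purposes between projections and idempotent symbols, whatever their orders.

\begin{lemma}\label{lem:lift}
Every idempotent $e\in M_{r}(\cS)$ is the complete symbol of a projection in $\pdoz(M,\C^{r})$.
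\end{lemma}
\begin{proof}
Let $F$ have complete symbol $2e-1$. Then $R=F^{2}-1$ is smoothing and commutes with $F$. Choose $0<\epsilon<1$ such that $R$ has no eigenvalue of modulus $\epsilon$. Define $f(\lambda)=(1+\lambda)^{-1/2}$ and $g(\lambda)=0$ for $|\lambda|<\epsilon$, and $f(\lambda)=0$ and $g(\lambda)=1$ for $|\lambda|>\epsilon$. Both $f(R)-1$ and $g(R)$ have the form $cR+Rh(R)R$ with $h(R)$ bounded on $L^{2}$, so they are smoothing. They commute with $F$, because the resolvent of $R$ does so on smooth sections. Thus $F'=Ff(R)+g(R)$ has complete symbol $2e-1$, and $F'^{2}=(1+R)f(R)^{2}+g(R)^{2}=1$. The projection $\frac12(1+F')$ has the required property.
\end{proof}

\section{The noncommutative residue and $K$-theory}\label{sec:statements}
We shall rely on two known results about the algebra $\cS$. The first one is the vanishing theorem.

\begin{theorem}[\cite{Wo1}]\label{thm:Wodzicki}
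If $\Pi\in\Psi^{0}(M,\cE)$ is a projection, then $\Res\Pi=0$.
\end{theorem}

The second one concerns the Hochschild homology $HH_{*}(\cS)$. As usual for this algebra, chains are formed with the projective tensor products of the Fr\'echet spaces $\cS^{m}$, and are completed for the filtration by total order (see~\cite{BN} for a detailed account). The cyclic homology $HC_{*}(\cS)$ is defined with the same chains.

\begin{theorem}[\cite{Wo3}, \cite{BG}]\label{thm:HH}
For all $q\geq 0$ we have $HH_{q}(\cS)\simeq H^{2n-q}(Y)$.
\end{theorem}

Together with Connes' long exact sequence this gives
\begin{equation}\label{eq:dim}
  \dim HC_{q}(\cS)\leq\sum_{j\geq0}\dim HH_{q-2j}(\cS)\leq\dim\Hev(Y)\qquad\text{for $q$ even}.
\end{equation}

We shall say that a multilinear form on $\cS^{\times(j+1)}$ is \emph{continuous} if it is continuous on each product $\cS^{m_{0}}\times\cdots\times\cS^{m_{j}}$, and vanishes on this product when $m_{0}+\cdots+m_{j}$ is less than some fixed integer. Such a form extends to the completed chains. Using the periodicity operator, a continuous cyclic cocycle $\varphi$ of even degree thus defines a linear form on $HC_{q}(\cS)$ for all even $q\geq\deg\varphi$. An idempotent $e\in M_{r}(\cS)$ has a class $[e]\in HC_{q}(\cS)$, and the value of that linear form on $[e]$ is the usual pairing $\langle\varphi,e\rangle$ of~\cite{Co}. The residue is a continuous cocycle of degree $0$.

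Next, for $u\in GL_{r}(C^{\infty}(X))$ let $T_{u}$ be the vector bundle over $Y$ whose sections are the maps $f:X\times\R\rightarrow\C^{r}$ such that $f(x,s+1)=u(x)f(x,s)$. Here $\tau=e^{2\pi is}$. The map $u\mapsto[T_{u}]-r$ and the pullback from $X$ give an isomorphism $K^{1}(X)\oplus K^{0}(X)\simeq K^{0}(Y)$. We orient $Y$ in such a way that the Atiyah-Singer formula~\cite{AS} reads
\begin{equation}\label{eq:AS}
  \ind u=\int_{Y}\ch(T_{u})\wedge\Td(T_{\C}M).
\end{equation}
We let $\Gamma=\ch K^{0}(Y)$. This is a finitely generated subgroup of $\Hev(Y)$ which spans it. Since the classes pulled back from $X$ have zero integral, (\ref{eq:AS}) implies that
\begin{equation}\label{eq:integral}
  \int_{Y}\gamma\wedge\Td(T_{\C}M)\in\Z\qquad\forall\gamma\in\Gamma .
\end{equation}

We can now state the main results.

\begin{theorem}\label{thm:values}
1) For any vector bundle $\cE$ and any projection $\Pi\in\pdoz(M,\cE)$, the number $2\pi i\Res\Pi$ is an integer.\smallskip

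2) There is an $r$ such that every integer is of the form $2\pi i\Res\Pi$ for some projection $\Pi\in\Psi^{1}(M,\C^{r})$.
\end{theorem}

\begin{theorem}\label{thm:index}
For any large enough even integer $q$ there is a linear isomorphism $\ch:HC_{q}(\cS)\rightarrow\Hev(Y)$ with the following properties.\smallskip

1) If $e\in M_{r}(\cS^{0})$ is an idempotent, then $\ch[e]$ is the pullback of the Chern character of the range of its principal symbol.\smallskip

2) For every idempotent $e\in M_{r}(\cS)$ the class $\ch[e]$ lies in $\Gamma$. These classes generate a subgroup of finite index of $\Gamma$.\smallskip

3) For every idempotent $e\in M_{r}(\cS)$ we have
\begin{equation}\label{eq:main}
  \Res e=\frac{1}{2\pi i}\int_{Y}\ch[e]\wedge\Td(T_{\C}M).
\end{equation}
\end{theorem}

\section{Projections with nonzero residue}\label{sec:examples}
Let $X=U_{+}\cup U_{-}$ be an open covering and set $V=U_{+}\cap U_{-}$. Given a sheaf of rings $\cR$ on $X$ and $G\in GL_{r}(\cR(V))$, we consider the right $\cR(X)$-module
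\begin{equation}
  \cL(G)=\{(f_{+},f_{-})\in\cR(U_{+})^{r}\times\cR(U_{-})^{r};\ f_{+}=Gf_{-}\text{ on }V\}.
\end{equation}

\begin{lemma}\label{lem:gluing}
Let $\chi_{\pm},\psi_{\pm}\in M_{r}(\cR(X))$ be such that $\chi_{+}+\chi_{-}=1$, $\supp\psi_{\pm}\subset U_{\pm}$, and $\psi_{\pm}=1$ near $\supp\chi_{\pm}$. Then
\begin{equation}\label{eq:E}
  E=\begin{pmatrix}\chi_{+}&\psi_{+}\chi_{-}G\\ \psi_{-}G^{-1}\chi_{+}&\chi_{-}+G^{-1}[\chi_{-},G]\end{pmatrix}
\end{equation}
is an idempotent in $M_{2r}(\cR(X))$ whose range is isomorphic to $\cL(G)$. Here the terms involving $G$ have compact supports in $V$ and are extended by zero.
\end{lemma}
\begin{proof}
Define $v:\cL(G)\rightarrow\cR(X)^{2r}$ by $v(f)=(\psi_{+}f_{+},\psi_{-}f_{-})$. Define $w:\cR(X)^{2r}\rightarrow\cL(G)$ by
\begin{equation}
  w(g_{1},g_{2})_{+}=\chi_{+}g_{1}+\chi_{-}Gg_{2},\qquad
  w(g_{1},g_{2})_{-}=G^{-1}\chi_{+}g_{1}+g_{2}-G^{-1}\chi_{+}Gg_{2}.
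\end{equation}
These formulas make sense on $U_{+}$ and $U_{-}$, respectively. The conditions on $\psi_{\pm}$ give $wv=1$ and $vw=E$.
\end{proof}

\begin{definition}
A gluing datum consists of a covering $X=U_{+}\cup U_{-}$, a smooth idempotent $r\times r$ matrix $p$ on an open neighborhood $V'$ of $\overline{V}$, and a function $\chi_{0}\in C^{\infty}(X)$ such that $\supp\chi_{0}\subset U_{-}$ and $\supp(1-\chi_{0})\subset U_{+}$.
\end{definition}

Fix a gluing datum and set $Z=\supp\chi_{0}\cap\supp(1-\chi_{0})$. This is a compact subset of $V$, outside of which $\chi_{0}$ is locally equal to $0$ or $1$. Therefore, we define an element of $GL_{r}(C^{\infty}(X))$ by letting
\begin{equation}\label{eq:u}
  u=\exp(2\pi i\chi_{0}p)\ \text{ on $V$},\qquad u=1\ \text{ on $X\setminus Z$}.
\end{equation}

Let $P\in M_{r}(\cS^{0}(V'))$ be an idempotent with principal symbol $p$ and set $Q=1-P$. For $s\in\R$ set $L_{s}=P\Lambda^{s}P$. The products of $L_{s}$ and $L_{-s}$ agree with $P$ modulo order $-1$, so $L_{s}$ has an inverse $L_{s}^{-1}$ of order $-s$ in the corner defined by $P$. Thus,
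\begin{equation}
  G=P\Lambda P+Q
\end{equation}
is an invertible element of $M_{r}(\cS(V'))$ of order $1$, whose inverse has order $0$.

Let $\chi\in\cS^{0}$ have principal symbol $\chi_{0}$ and agree with the constant $\chi_{0}$ near each point of $X\setminus Z$. Define $\chi_{-}=P\chi P+Q\chi Q$ on $V'$ and $\chi_{-}=\chi$ on $X\setminus Z$, and set $\chi_{+}=1-\chi_{-}$. Then $\chi_{-}$ commutes with $P$. After choosing cut-offs $\psi_{\pm}\in\cS^{0}$ we get from~(\ref{eq:E}) an idempotent $E\in M_{2r}(\cS^{1})$. We call it the \emph{glued idempotent} of the datum.

\begin{proposition}\label{prop:residue}
We have $\Res E=\frac{1}{2\pi i}\ind u$.
\end{proposition}
\begin{proof}
We work in the corner $PM_{r}(\cS(V'))P$. It has the derivation $\delta_{P}(a)=P\delta(a)P$, and $\delta_{P}(P)=0$. Set $h=P\chi_{-}$. Outside $Z$ the section $h$ is locally equal to $0$ or $P$. Hence $\delta_{P}(h)$ is supported in $Z$, and so are the commutators of $h$ with the elements of the corner. Moreover,
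\begin{equation}\label{eq:hY}
  \Res[h,a]=0\qquad\forall a\in PM_{r}(\cS(V'))P .
\end{equation}
Indeed, $[h,a]$ is unchanged if we replace $a$ by a compactly supported element of the corner which agrees with $a$ near $Z$, and then~(\ref{eq:trace}) applies.

Let us first compute $\Res E$. Since $\Res 1=0$, it follows from~(\ref{eq:E}) that
\begin{equation}
  \Res E=\Res\big(G^{-1}[\chi_{-},G]\big)=\Res\big(L_{1}^{-1}hL_{1}-h\big).
\end{equation}
As $P(\log\Lambda)Q=P\delta(Q)$, the derivative of $L_{s}$ with respect to $s$ satisfies
\begin{equation}
  \dot{L}_{s}L_{s}^{-1}=P(\log\Lambda)P+a_{s},\qquad a_{s}=P\delta(Q)\Lambda^{s}L_{s}^{-1},
\end{equation}
and $a_{s}$ is an element of the corner. Using~(\ref{eq:trace}) and~(\ref{eq:hY}) we obtain
\begin{equation}
  \frac{d}{ds}\Res\big(L_{s}^{-1}hL_{s}-h\big)=\Res\big(L_{s}^{-1}[h,\dot{L}_{s}L_{s}^{-1}]L_{s}\big)=-\Res\delta_{P}(h).
\end{equation}
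Since $L_{0}=P$, this gives $\Res E=-\Res\delta_{P}(h)$.

Next, let $U=\exp(2\pi ih)\in M_{r}(\cS^{0}(V'))$. It equals $1$ outside $Z$, so it extends to an element of $M_{r}(\cS^{0})$ with principal symbol $u$. Write $U=U_{P}+Q$, where $U_{P}$ is the exponential taken in the corner. The section $U^{-1}\delta(U)$ is supported in $Z$. By~(\ref{eq:trace}) its off-diagonal blocks with respect to $P$ and $Q$ have zero residues, and its diagonal blocks are $U_{P}^{-1}\delta_{P}(U_{P})$ and $0$. Therefore, Duhamel's formula and~(\ref{eq:trace}) give
\begin{equation}
  \Res\big(U^{-1}\delta(U)\big)=2\pi i\int_{0}^{1}\Res\big(e^{-2\pi ish}\delta_{P}(h)e^{2\pi ish}\big)ds=2\pi i\Res\delta_{P}(h).
\end{equation}
By~(\ref{eq:Radul}) this means that $\ind u=-2\pi i\Res\delta_{P}(h)=2\pi i\Res E$.
\end{proof}

\begin{remark}
Take $M=S^{1}$ and $r=1$. Let $p=1$ on an arc of the circle $\{\xi>0\}$ along which $\chi_{0}$ increases from $0$ to $1$, and let $p=0$ on the rest of $V'$. On that arc we may use $D=-i\partial_{x}$ in place of $\Lambda$. Then $G^{-1}[\chi_{-},G]=iD^{-1}\chi_{0}'$, and so $\Res E=\frac{i}{2\pi}$. This agrees with the fact that $u$ has winding number $1$ and index $-1$.
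\end{remark}

We shall also need the commutative version of the construction. For $k\geq1$ set
\begin{equation}
  G_{k}=\tau^{-k}p+1-p .
\end{equation}
Lemma~\ref{lem:gluing}, with functions on $X$ as cut-offs, associates with $G_{k}$ an idempotent $E_{k}$ with entries in $C^{\infty}(X)[\tau^{\pm1}]\subset C^{\infty}(Y)$. Let $\mu_{k}:Y\rightarrow Y$ be the map $(x,\tau)\mapsto(x,\tau^{k})$.

\begin{lemma}\label{lem:Tu}
The range of $E_{k}$ is isomorphic to $T_{u^{k}}$. In particular, its Chern character is $\mu_{k}^{*}\ch(T_{u})$.
\end{lemma}
\begin{proof}
A section of the range is a pair $(f_{+},f_{-})$ with $f_{+}=e^{-2\pi iksp}f_{-}$ over $V$. Set $f=e^{2\pi iks\chi_{0}p}f_{+}$ over $U_{+}$ and $f=e^{-2\pi iks(1-\chi_{0})p}f_{-}$ over $U_{-}$. These expressions are well defined and agree over $V$, and we have $f(x,s+1)=u(x)^{k}f(x,s)$. This gives the isomorphism. Finally, $T_{u^{k}}\simeq\mu_{k}^{*}T_{u}$.
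\end{proof}

\begin{lemma}\label{lem:span}
1) The symbols~(\ref{eq:u}) of the gluing data span $K^{1}(X)\otimes\mathbb{Q}$.\smallskip

2) There is an $r$ such that every integer is the index of the symbol of a gluing datum of size $r$.
\end{lemma}
\begin{proof}
Gluing data make sense on any closed manifold and can be pulled back by smooth maps. Cover an odd-dimensional sphere $S^{j}$ by small neighborhoods of the two closed hemispheres. Since these are contractible, the Mayer-Vietoris map $K^{0}(V)\rightarrow K^{1}(S^{j})$ is onto, and up to sign this map is given by~(\ref{eq:u}). Therefore, there is a gluing datum on $S^{j}$ whose symbol $u_{j}$ generates $K^{1}(S^{j})$. The Chern character of $u_{j}$ is a generator of $H^{j}(S^{j},\Z)$.

By a theorem of Serre~\cite{Se}, when $j$ is odd every class in $H^{j}(X,\Z)$ has a nonzero multiple which is the pullback of this generator by a map $X\rightarrow S^{j}$. This proves 1). For any $d\in\Z$ there is a smooth map $f:X\rightarrow S^{2n-1}$ of degree $d$, and~(\ref{eq:AS}) shows that $\ind(u_{2n-1}\circ f)=\pm d$, with a sign independent of $d$. This proves 2).
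\end{proof}

\section{Idempotents over Laurent series}\label{sec:Laurent}
In this section all tensor products are algebraic. We shall use Weibel's homotopy $K$-theory $KH_{*}$~\cite{We1}, with its natural map $K_{0}\rightarrow KH_{0}$, and the algebraic periodic cyclic cohomology $HP^{*}$. We need the following known facts.\smallskip

(K1) For every complex algebra $A$ the inclusion $A\subset A[\lambda]$ induces isomorphisms on $KH_{*}$ and $HP^{*}$. For every automorphism $\sigma$ of $A$ there is a natural long exact sequence
\begin{equation}\label{eq:PV}
  \cdots\rightarrow KH_{j}(A)\xrightarrow{1-\sigma_{*}}KH_{j}(A)\rightarrow KH_{j}(A\rtimes_{\sigma}\Z)\rightarrow KH_{j-1}(A)\rightarrow\cdots,
\end{equation}
and there is a similar sequence for $HP^{*}$ with the arrows reversed (see~\cite{CT1}; the excision property of $HP^{*}$ required there is proved in~\cite{CQ}).\smallskip

(K2) The pairing of $HP^{0}(A)$ with $K_{0}(A)$ factors through a natural pairing with $KH_{0}(A)$. For $A=C^{\infty}(Y)$ the map $K_{0}(A)\rightarrow K^{0}(Y)$ factors through a comparison map $KH_{0}(A)\rightarrow K^{0}(Y)$. The cocycle defined by a closed form takes the same value on an element of $KH_{0}(A)$ and on its image in $K^{0}(Y)$ (see~\cite{Cor}, \cite{CT2}).\smallskip

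(K3) For every unital ring $A$ the map $K_{0}(A[\tau])\rightarrow K_{0}(A[\tau^{\pm1}])$ is injective, and there is a natural surjection $K_{1}(A[w^{\pm1}])\rightarrow K_{0}(A)$. This is part of the fundamental theorem of Bass~\cite{Ba}.\smallskip

(K4) Let $A\rightarrow A'$ be a morphism of unital rings. Let $\tau$ be central and not a zero divisor in both rings, and assume that $A/\tau^{j}A\simeq A'/\tau^{j}A'$ for all $j$. Then we have Karoubi's exact sequence (see~\cite[Sect.~V.7]{We2}),
\begin{equation}
  K_{1}(A')\oplus K_{1}(A[\tau^{-1}])\rightarrow K_{1}(A'[\tau^{-1}])\rightarrow K_{0}(A)\rightarrow K_{0}(A')\oplus K_{0}(A[\tau^{-1}]).
\end{equation}

For a ring $B$ we denote by $B((\tau))$ the ring of formal Laurent series $\sum_{j\geq j_{0}}b_{j}\tau^{j}$.

\begin{lemma}\label{lem:Laurent}
For every unital ring $B$ the map $K_{0}(B[\tau^{\pm1}])\rightarrow K_{0}(B((\tau)))$ is onto.
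\end{lemma}
\begin{proof}
Apply (K4) to $A=B[w^{\pm1}][\tau]$ and $A'=B[[\tau]][w^{\pm1}]$. By (K3) the last map of the sequence is injective. Hence $K_{1}(B((\tau))[w^{\pm1}])$ is generated by the images of $K_{1}(B[[\tau]][w^{\pm1}])$ and $K_{1}(B[\tau^{\pm1}][w^{\pm1}])$. The natural surjection in (K3) then shows that $K_{0}(B((\tau)))$ is generated by the images of $K_{0}(B[[\tau]])$ and $K_{0}(B[\tau^{\pm1}])$. The former is contained in the latter, since an idempotent over $B[[\tau]]$ is conjugate to its constant term.
\end{proof}

Fix an integer $d\geq1$. Set $\cO=\C[z_{1}^{\pm1},\ldots,z_{d}^{\pm1}]$ and let $\cD$ be the algebra of differential operators with coefficients in $\cO$.

\begin{lemma}\label{lem:Weyl}
For every unital complex algebra $A$ the inclusion $A\otimes\cO\subset A\otimes\cD$ induces isomorphisms on $KH_{*}$ and $HP^{*}$.
\end{lemma}
\begin{proof}
As $A$ is arbitrary we may treat the variables one at a time, so we can assume $d=1$. Set $\lambda=z\partial_{z}$. Since $z\lambda z^{-1}=\lambda-1$, we have $A\otimes\cD=A[\lambda]\rtimes\Z$, where $\Z$ acts by translations. The subalgebra $A\otimes\cO$ is the crossed product of $A$ by the trivial action. The result then follows from (K1) and the five lemma.
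\end{proof}

Let $\varepsilon:\cO\rightarrow\C$ be the evaluation at $(1,\ldots,1)$. By Lemma~\ref{lem:Weyl} there is a cyclic cocycle $\omega$ on $\cD$, of even degree, whose restriction to $\cO$ has the same periodic class as $\varepsilon$. From now on we set
\begin{equation}
  B=C^{\infty}(X)\otimes\cD,\qquad C=C^{\infty}(X)[\tau^{\pm1}],
\end{equation}
so that $C\subset C\otimes\cD=B[\tau^{\pm1}]\subset B((\tau))$.

Choose a basis of $\Hev(Y)$ represented by forms $\beta$ of the type $\beta'$ or $\beta'\wedge\tau^{-1}d\tau$, with $\beta'$ a closed form of pure degree on $X$. Each $\beta$ defines a cyclic cocycle on $C^{\infty}(Y)$,
\begin{equation}
  \varphi_{\beta}(f_{0},\ldots,f_{j})=c_{j}\int_{Y}\beta\wedge f_{0}\,df_{1}\wedge\cdots\wedge df_{j},\qquad j=2n-\deg\beta .
\end{equation}
We choose the constants $c_{j}$ so that $\langle\varphi_{\beta},y\rangle=\int_{Y}\beta\wedge\ch(y)$ for all $y\in K^{0}(Y)$.

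The cup product $\varphi_{\beta}\#\omega$ of~\cite{Co} is a cyclic cocycle on $C\otimes\cD$. We normalize it so that it represents the product of the periodic classes. It extends to a cyclic cocycle $\Phi_{\beta}$ on $B((\tau))$ as follows. Regard $\omega$ as a closed graded trace on the algebra $\Omega\cD$ of universal forms, and consider the differential graded algebra
\begin{equation}\label{eq:dga}
  \big(\Omega^{*}(X)\otimes\Omega\cD\big)((\tau))\otimes\textstyle\bigwedge[\tau^{-1}d\tau].
\end{equation}
We get a closed graded trace on it by multiplying by $\beta$, taking the residue at $\tau=0$, applying $\omega$ and integrating over $X$. Up to a normalization constant, $\Phi_{\beta}$ is the character of this cycle.

By Poincar\'e duality there is a unique additive map $\Ch:K_{0}(B((\tau)))\rightarrow\Hev(Y)$ such that
\begin{equation}\label{eq:Ch}
  \int_{Y}\beta\wedge\Ch(x)=\langle\Phi_{\beta},x\rangle\qquad\text{for all $\beta$ in the basis}.
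\end{equation}

\begin{proposition}\label{prop:lattice}
The map $\Ch$ takes its values in $\Gamma$. On the class of an idempotent with entries in $C$ it is the usual Chern character.
\end{proposition}
\begin{proof}
Let $x\in K_{0}(B((\tau)))$. By Lemma~\ref{lem:Laurent} it is the image of some $x'\in K_{0}(C\otimes\cD)$. By Lemma~\ref{lem:Weyl} the class of $x'$ in $KH_{0}(C\otimes\cD)$ is the image of some $x''\in KH_{0}(C\otimes\cO)$. Let $y\in K^{0}(Y)$ be the image of $x''$ under the maps
\begin{equation}
  KH_{0}(C\otimes\cO)\xrightarrow{(1\otimes\varepsilon)_{*}}KH_{0}(C)\longrightarrow KH_{0}(C^{\infty}(Y))\longrightarrow K^{0}(Y).
\end{equation}
On $C\otimes\cO$ the cocycle $\varphi_{\beta}\#\omega$ has the same periodic class as $\varphi_{\beta}\#\varepsilon=(1\otimes\varepsilon)^{*}\varphi_{\beta}$. Therefore, (K2) gives
\begin{equation}
  \langle\Phi_{\beta},x\rangle=\langle\varphi_{\beta}\#\omega,x'\rangle=\langle\varphi_{\beta},(1\otimes\varepsilon)_{*}x''\rangle=\int_{Y}\beta\wedge\ch(y).
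\end{equation}
As $y$ does not depend on $\beta$, we get $\Ch(x)=\ch(y)\in\Gamma$. If $x$ is the class of an idempotent over $C$, then we may take for $x'$, $x''$ and $y$ the classes of that idempotent.
\end{proof}

\section{Taylor expansions of symbols}\label{sec:Taylor}
We shall now map $\cS$ into $B((\tau))$. We take $d$ large enough so that there is an isometric embedding of vector bundles $TM\subset M\times\R^{d}$. A differential operator with polynomial coefficients on $T_{x}M$ then acts on $\R^{d}=T_{x}M\oplus(T_{x}M)^{\perp}$ through the first group of variables. In this way the Weyl algebra of $T_{x}M$ becomes a unital subalgebra of $\cD$ that depends smoothly on $x$.

Let $\cB$ be the sheaf on $X$ whose sections are the series $\sum b_{j}\tau^{j}$ with poles of locally bounded order, where each $b_{j}$ is locally a smooth map into a finite-dimensional subspace of $\cD$. Since $X$ is compact, $\cB(X)=B((\tau))$. We write $O(\tau)$ for a section that involves only positive powers of $\tau$.

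Let $a\in\cS^{m}$ and $(x,\xi)\in X$, where $|\xi|=1$. Let $\sum_{j\geq0}a^{x}_{m-j}(z,\zeta)$ be the expression of $a$ in the normal coordinates $z\in T_{x}M$ centered at $x$. For each integer $k\geq2$ we set
\begin{equation}\label{eq:J}
  J_{k}(a)(x,\xi)=\sum_{j,\alpha,\gamma}\frac{\tau^{-k(m-j)+|\alpha|+(k-1)|\gamma|}}{\alpha!\,\gamma!}\,(\partial_{z}^{\alpha}\partial_{\zeta}^{\gamma}a^{x}_{m-j})(0,\xi)\,z^{\alpha}D_{z}^{\gamma},
\end{equation}
where $D_{z}=-i\partial_{z}$. Because $k\geq2$, each power of $\tau$ occurs in finitely many terms only.

\begin{lemma}\label{lem:J}
1) The map $J_{k}$ is a morphism of sheaves of unital algebras from $\cS$ to $\cB$. If $a\in\cS^{m}$ has principal symbol $\sigma$, then $J_{k}(a)=\tau^{-km}(\sigma+O(\tau))$.\smallskip

2) The cyclic cocycles $J_{k}^{*}\Phi_{\beta}$ on $\cS$ are continuous.
\end{lemma}
\begin{proof}
1) The formula~(\ref{eq:J}) is independent of the linear coordinates on $T_{x}M$ and involves only the germ of $a$ at $(x,\xi)$. By homogeneity, the symbol of $J_{k}(a)(x,\xi)$ in the variables $(z,\eta)$ is the formal expansion in $\tau$ of
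\begin{equation}
  a^{x}(\tau z,\tau^{-k}\xi+\tau^{-1}\eta).
\end{equation}
This substitution multiplies $\partial_{z}$ by $\tau$ and $\partial_{\zeta}$ by $\tau^{-1}$, so it preserves the product $a\#b=\sum\frac{1}{\alpha!}\partial_{\zeta}^{\alpha}a\,D_{z}^{\alpha}b$. This product is the composition law of complete symbols, and also that of differential operators. Hence $J_{k}$ is multiplicative. The leading term can be read off~(\ref{eq:J}).

2) On $\cS^{m}$ each coefficient of $J_{k}(a)$ takes its values in a fixed finite-dimensional subspace of $\cD$. By the formula for changes of coordinates, it is obtained by applying differential operators to finitely many homogeneous components of $a$. For $a_{l}\in\cS^{m_{l}}$, the number $\Phi_{\beta}(J_{k}a_{0},\ldots,J_{k}a_{j})$ involves a fixed finite set of these coefficients, so it is continuous in the $a_{l}$. If $m_{0}+\cdots+m_{j}<0$, then the product in~(\ref{eq:dga}) that defines this number contains only positive powers of $\tau$, and so its residue is zero.
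\end{proof}

\begin{proposition}\label{prop:standard}
1) If $P\in M_{r}(\cS^{0})$ is an idempotent with principal symbol $p$, then $\Ch[J_{k}(P)]=\ch(p)$.\smallskip

2) If $E$ is the glued idempotent of a datum with symbol $u$, then $\Ch[J_{k}(E)]=\mu_{k}^{*}\ch(T_{u})$.
\end{proposition}
\begin{proof}
1) Set $W=J_{k}(P)p+(1-J_{k}(P))(1-p)$. Then $W=1+O(\tau)$, so $W$ is invertible, and we have $J_{k}(P)=WpW^{-1}$. The assertion follows from Proposition~\ref{prop:lattice}.

2) Define $W$ over $V'$ by the same formula. As $J_{k}(\Lambda)=\tau^{-k}(1+O(\tau))$, we have
\begin{equation}
  W^{-1}J_{k}(G)W=pW^{-1}J_{k}(\Lambda)Wp+1-p=G_{k}\,(1+O(\tau)).
\end{equation}
Thus $J_{k}(G)=W_{+}G_{k}W_{-}$ on $V'$ with $W_{\pm}=1+O(\tau)$. Let $\rho\in C^{\infty}_{c}(V')$ equal $1$ on $V$. Then $1+\rho(W_{\pm}-1)$ are invertible over the whole of $X$ and agree with $W_{\pm}$ on $V$. It follows that the $B((\tau))$-modules $\cL(J_{k}(G))$ and $\cL(G_{k})$ are isomorphic.

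The idempotent $J_{k}(E)$ is given by~(\ref{eq:E}) in terms of $J_{k}(G)$, $J_{k}(\chi_{\pm})$ and $J_{k}(\psi_{\pm})$. By Lemma~\ref{lem:gluing} the two modules above are therefore the ranges of $J_{k}(E)$ and $E_{k}$, and so $[J_{k}(E)]=[E_{k}]$ in $K_{0}(B((\tau)))$. We conclude by Proposition~\ref{prop:lattice} and Lemma~\ref{lem:Tu}.
\end{proof}

\section{Integrality of the noncommutative residue}\label{sec:proof}
Let us call an idempotent $e$ over $\cS$ \emph{standard} if it is one of those considered in Proposition~\ref{prop:standard}. We set $\gamma(e)=\ch(p)$ in the first case and $\gamma(e)=\ch(T_{u})$ in the second case. In both cases,
\begin{gather}
  \Ch[J_{k}(e)]=\mu_{k}^{*}\gamma(e),\label{eq:standard1}\\
  \Res e=\frac{1}{2\pi i}\int_{Y}\gamma(e)\wedge\Td(T_{\C}M).\label{eq:standard2}
\end{gather}
Indeed, (\ref{eq:standard1}) restates Proposition~\ref{prop:standard}. In the first case both sides of~(\ref{eq:standard2}) vanish, the left-hand side by Lemma~\ref{lem:lift} and Theorem~\ref{thm:Wodzicki}. In the second case~(\ref{eq:standard2}) follows from Proposition~\ref{prop:residue} and~(\ref{eq:AS}).

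Every vector bundle over $X$ is the range of the principal symbol of an idempotent of order zero. Together with Lemma~\ref{lem:span}, this shows that the classes $\gamma(e)$ generate a subgroup of finite index of $\Gamma$. In particular, they span $\Hev(Y)$.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $q\geq2n+\deg\omega$ be even. By Lemma~\ref{lem:J} the cocycles $J_{k}^{*}\Phi_{\beta}$ define linear forms on $HC_{q}(\cS)$. As in~(\ref{eq:Ch}), these are the components of a linear map $\ch_{k}:HC_{q}(\cS)\rightarrow\Hev(Y)$ such that
\begin{equation}\label{eq:chk}
  \ch_{k}[e]=\Ch[J_{k}(e)]\qquad\text{for every idempotent $e$ over $\cS$}.
\end{equation}

Choose standard idempotents $e_{1},\ldots,e_{b}$ such that the $\gamma(e_{l})$ form a basis of $\Hev(Y)$. Since $\mu_{k}^{*}$ is invertible, (\ref{eq:standard1}) shows that $\ch_{k}$ is onto. The bound~(\ref{eq:dim}) then implies that $\ch_{k}$ is an isomorphism and that the $[e_{l}]$ form a basis of $HC_{q}(\cS)$. We define
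\begin{equation}
  \ch=(\mu_{k}^{*})^{-1}\circ\ch_{k}.
\end{equation}
This isomorphism satisfies $\ch[e]=\gamma(e)$ for every standard idempotent $e$. Hence it does not depend on $k$, and it has property 1). Both sides of~(\ref{eq:main}) are the values at $[e]$ of linear forms on $HC_{q}(\cS)$. By~(\ref{eq:standard2}) these forms agree on the basis $([e_{l}])$, which proves 3).

Let $e$ be an arbitrary idempotent. Write $\ch[e]=\gamma_{0}+\gamma_{1}$, with $\gamma_{0}\in\Hev(X)$ and $\gamma_{1}\in H^{\mathrm{odd}}(X)\otimes H^{1}(S^{1})$. By~(\ref{eq:chk}) and Proposition~\ref{prop:lattice} we have
\begin{equation}
  \gamma_{0}+k\gamma_{1}=\mu_{k}^{*}\ch[e]=\Ch[J_{k}(e)]\in\Gamma\qquad\forall k\geq2 .
\end{equation}
Therefore $\ch[e]=2(\gamma_{0}+2\gamma_{1})-(\gamma_{0}+3\gamma_{1})$ lies in $\Gamma$. The standard idempotents already generate a subgroup of finite index, so 2) holds as well.
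\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
The first part follows from Theorem~\ref{thm:index} and~(\ref{eq:integral}). For the second part, Lemma~\ref{lem:span} and Proposition~\ref{prop:residue} provide idempotent symbols of order~$\leq1$ and of a fixed size with any prescribed residue in $(2\pi i)^{-1}\Z$. By Lemma~\ref{lem:lift} they are the complete symbols of projections.
\end{proof}

Since the kernel of the residue is the commutator space when $M$ is connected and $n\geq2$ (see~\cite{Gu2}, \cite{Po1}), we obtain a topological criterion for a projection to be a sum of commutators.

\begin{corollary}
Assume that $M$ is connected and $n\geq2$. A projection $\Pi\in\pdoz(M,\cE)$ with complete symbol $e$ is a sum of commutators in $\pdoz(M,\cE)$ if and only if the integer $\int_{Y}\ch[e]\wedge\Td(T_{\C}M)$ is zero.
\end{corollary}

This integer is also an obstruction to replacing a projection by a bounded one.

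\begin{corollary}
Let $\Pi\in\pdoz(M,\cE)$ be a projection such that $\Res\Pi\neq0$. Then $\Pi$ is not conjugate in $\pdoz(M,\cE)$ to a projection of order zero, and the subspace $\Pi\,C^{\infty}(M,\cE)$ is not the range of any \psido\ projection of order zero. Projections with these properties exist on every closed manifold.
\end{corollary}
\begin{proof}
Conjugate projections have the same residue. If a projection $\Pi_{0}$ has the same range as $\Pi$, then $\Pi-\Pi_{0}=[\Pi_{0},\Pi]$, so again $\Res\Pi_{0}=\Res\Pi$. It remains to apply Theorem~\ref{thm:Wodzicki} and Theorem~\ref{thm:values}.
\end{proof}

\end{document}
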